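\documentclass[prd,twocolumn]{revtex4}

\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{The Wheeler-DeWitt equation of $f(R,L_m)$ gravity in full superspace and its solutions at the big bang}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Wheeler-DeWitt equation of $f(R,L_m)$ gravity is known for the flat FRW universe, with $f_{RR}\neq0$ and with $L_m$ a prescribed function of the scale factor. We derive it in full superspace, with dynamical scalar or fluid matter and with $f_{RR}=0$ allowed, and we verify the classical constraint algebra. For a scalar field we prove that the equation is polynomial in the matter momentum for exactly two families of models, one of Klein-Gordon type and one of Schr\"odinger type. We then treat the FRW equation without approximation, for any spatial curvature. If $f$ is uniformly convex in $R$ and $f(0,L_m)$ is bounded above, only the zero solution vanishes on the singular boundary $a\sqrt{f_R}=0$. For $f=R/2+\alpha R^2+(1+\sigma R)L_m$ with $\alpha\neq0$ and equation of state parameter $w$, nonzero solutions of this kind exist if and only if $\alpha<0$, $\sigma\neq0$ and $w\geq-1/6$.
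\end{abstract}

\maketitle


\section{Introduction}

The accelerated expansion of the universe has prompted many modifications of general relativity. Among the simplest is $f(R)$ gravity \cite{fR}. Nojiri and Odintsov \cite{NO} and Bertolami et al.\ \cite{BBHL} went further by multiplying the matter Lagrangian $L_m$ by a function of the curvature, and Harko and Lobo \cite{HL} collected all such models in the action
\begin{equation*}
 S=\int d^4x\sqrt{-g}\,f(R,L_m).
\end{equation*}
When the Hessian of $f$ is nonsingular, this action has a scalar-tensor form with two auxiliary fields (see, for example, \cite{PA}). Lacombe, Mukohyama and Seitz have argued that such curvature-matter couplings generally bring in an extra mode, which is a ghost \cite{LMS}.

In canonical quantum gravity the state obeys the Wheeler-DeWitt equation on the superspace of three-geometries and matter fields \cite{DeWitt}. Huang \cite{Huang} obtained this equation for $f(R,L_m)$ gravity under three restrictions: the metric is flat FRW, $L_m$ is a given function of the scale factor $a$, and $f_{RR}\neq0$. The last one excludes the basic model $f=R/2+(1+\sigma R)L_m$. Later work on the related $f(R,T)$ theory \cite{XHL,HHJ} has also stayed in FRW minisuperspace. Without symmetry reduction the constraints are known for $f(R)$ gravity \cite{DSSY,LGHL} and its mimetic version \cite{GKMS}, but to our knowledge not for general $f(R,L_m)$.

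Huang also observed that the equation becomes singular at $u\equiv a\sqrt{f_R}=0$. This raises the question whether the wave function can vanish there, as DeWitt proposed for singular geometries \cite{DeWitt}. In higher-curvature cosmology, solutions have mostly been found for special $f$ \cite{Pal}, numerically \cite{VR}, or in an early-universe approximation \cite{HHJ}. In general relativity DeWitt's condition can be met in Bianchi I models \cite{KKP}, while it fails to suppress tensor perturbations of a closed universe \cite{MMN}. Vilenkin has remarked that with more than one degree of freedom it tends to give an identically vanishing wave function \cite{Vil02}.

This paper has three aims. The first is to remove the three restrictions of \cite{Huang}. We use Vilenkin's multiplier method \cite{Vil85}, as Huang did, but we eliminate the curvature and the matter velocities together. The second is to find all $f$ for which the resulting equation is of finite order in a scalar matter field. The third is to turn Vilenkin's remark into a theorem for a wide class of $f(R,L_m)$ models, and to find models in which the opposite happens.

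Sec.~\ref{sec:review} recalls the theory and specifies the matter. In Sec.~\ref{sec:action} we reduce the action to canonical form and compute the constraint algebra. Sec.~\ref{sec:wdw} gives the Wheeler-DeWitt equation and the classification. Sec.~\ref{sec:mini} specializes to FRW and recovers the equation of \cite{Huang}, and Sec.~\ref{sec:dewitt} deals with DeWitt's condition. We conclude in Sec.~\ref{sec:conclusion}. Our units are $8\pi G=c=\hbar=1$, and $f$ and $L_m$ are smooth on their domains.


\section{Review of $f(R,L_m)$ gravity}\label{sec:review}

We write $\mathcal R$ for the Ricci scalar of $g_{\mu\nu}$ and keep $R$ for the first argument of $f$. Subscripts $R$ and $L$ denote derivatives with respect to $R$ and $L_m$. The action
\begin{equation}\label{action}
 S=\int d^4x\sqrt{-g}\,f(\mathcal R,L_m)
\end{equation}
leads to the field equations \cite{HL}
\begin{multline}
 f_R\mathcal R_{\mu\nu}+(g_{\mu\nu}\square-\nabla_\mu\nabla_\nu)f_R\\
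 -\tfrac12(f-f_LL_m)g_{\mu\nu}=\tfrac12f_LT_{\mu\nu},
\end{multline}
where $T_{\mu\nu}=g_{\mu\nu}L_m-2\,\partial L_m/\partial g^{\mu\nu}$.

Our matter consists of $m$ scalar fields $\chi^A$ with an arbitrary Lagrangian of the form
\begin{equation}\label{matter}
 L_m=L_m(\chi^A,B^{AB}),\quad B^{AB}=g^{\mu\nu}\partial_\mu\chi^A\partial_\nu\chi^B .
\end{equation}
Two cases will serve as examples. One is the canonical scalar field,
\begin{equation}\label{scalar}
 L_m=-\tfrac12g^{\mu\nu}\partial_\mu\chi\partial_\nu\chi-V(\chi).
\end{equation}
The other is the barotropic perfect fluid, for which three fields $\chi^A$ label the flow lines \cite{Brown} and
\begin{equation}\label{fluid}
 L_m=-\rho(n),\quad n=\bar n(\chi)\sqrt{\det B^{AB}} .
\end{equation}
Here $n$ is the number density. The pressure is $P=n\rho'-\rho$ and the squared sound speed is $c_s^2=n\rho''/\rho'$.


\section{Reduced action in superspace}\label{sec:action}

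Consider a general metric
\begin{equation}
 ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt)
\end{equation}
whose spatial slices are compact and without boundary. Let $D_i$ and ${}^{(3)}\!R$ be the connection and the scalar curvature of $h_{ij}$, and set
\begin{equation}
 \partial_\perp=\frac{\partial_t-N^i\partial_i}{N},\quad
 K_{ij}=\frac{\dot h_{ij}-2D_{(i}N_{j)}}{2N}.
\end{equation}
In $L_m$ we replace $\partial_\perp\chi^A$ by an independent variable $v^A$, so that
\begin{equation}\label{BAB}
 B^{AB}=-v^Av^B+h^{ij}\partial_i\chi^A\partial_j\chi^B .
\end{equation}
For every $f$, the action (\ref{action}) is equivalent to
\begin{multline}\label{mult}
 S=\int d^4x\sqrt{-g}\,\big[f(R,L_m)+\phi(\mathcal R-R)\\
 +p_A(\partial_\perp\chi^A-v^A)\big],
\end{multline}
since the multipliers $\phi$ and $p_A$ restore the original values of $R$ and $v^A$.

By the Gauss-Codazzi relation and an integration by parts, $\sqrt{-g}\,\phi\mathcal R$ may be replaced by
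\begin{multline}\label{ADM}
 N\sqrt h\,\big[\phi({}^{(3)}\!R+K_{ij}K^{ij}-K^2)\\
 -2K\partial_\perp\phi-2D^2\phi\big].
\end{multline}
The momenta conjugate to $h_{ij}$, $\phi$ and $\chi^A$ are therefore
\begin{subequations}\label{momenta}
\begin{align}
 \pi^{ij}&=\sqrt h\,[\phi(K^{ij}-Kh^{ij})-h^{ij}\partial_\perp\phi],\\
 \pi_\phi&=-2\sqrt h\,K,\qquad \pi_A=\sqrt h\,p_A .
\end{align}
\end{subequations}
Let $\pi$ and $\pi_T^{ij}$ be the trace and the traceless part of $\pi^{ij}$. For $\phi\neq0$ the velocities are $K_T^{ij}=\pi_T^{ij}/(\phi\sqrt h)$, $K=-\pi_\phi/(2\sqrt h)$ and $\partial_\perp\phi=(\phi\pi_\phi-\pi)/(3\sqrt h)$. The action becomes
\begin{multline}\label{canon}
 S=\int d^4x\,\big[\pi^{ij}\dot h_{ij}+\pi_\phi\dot\phi+\pi_A\dot\chi^A\\
 -N\mathcal H-N^i\mathcal H_i\big],
\end{multline}
where
\begin{align}
 \mathcal H_i&=-2D_j\pi^j{}_i+\pi_\phi\partial_i\phi+\pi_A\partial_i\chi^A,\label{Hi}\\
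 \mathcal H&=\mathcal H_g+\sqrt h\,U,\label{H}\\
 \mathcal H_g&=\frac1{\sqrt h}\left(\frac{\pi_T^{ij}\pi_{Tij}}{\phi}
 -\frac{\pi\pi_\phi}{3}+\frac{\phi\pi_\phi^2}{6}\right)\nonumber\\
 &\quad-\sqrt h\,\big(\phi\,{}^{(3)}\!R-2D^2\phi\big),\label{Hg}\\
 U&=\phi R+p_Av^A-f(R,L_m).\label{U}
\end{align}
The part $\mathcal H_g$ is familiar from $f(R)$ gravity \cite{DSSY,LGHL}. All dependence on the model is in $U$.

The variables $R$ and $v^A$ occur only in $U$, and without derivatives. Their equations of motion are
\begin{equation}\label{stat}
 \phi=f_R,\qquad p_A=f_LL_A,
\end{equation}
where $L_A=\partial L_m/\partial v^A$. We assume that $f_L\neq0$ and that the matter is regular by itself, meaning that $L_{AB}=\partial^2L_m/\partial v^A\partial v^B$ has an inverse $L^{AB}$. The Jacobian of (\ref{stat}) with respect to $(R,v^B)$ is
\begin{multline}\label{jac}
 \det\begin{pmatrix} f_{RR}&f_{RL}L_B\\ f_{RL}L_A&f_LL_{AB}+f_{LL}L_AL_B\end{pmatrix}\\
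 =f_L^{\,m-1}\det(L_{AB})\,\Delta,
\end{multline}
with $Z=L^{AB}L_AL_B$ and
\begin{equation}\label{Delta}
 \Delta=f_Lf_{RR}+(f_{RR}f_{LL}-f_{RL}^2)\,Z .
\end{equation}
To see this for $f_{RR}\neq0$, note that the Schur complement of $f_{RR}$ is $f_LL_{AB}+(f_{LL}-f_{RL}^2/f_{RR})L_AL_B$, a rank-one perturbation of $f_LL_{AB}$. Both sides of (\ref{jac}) are polynomial in $f_{RR}$, so the identity also holds at $f_{RR}=0$.

Near any point with $\Delta\neq0$ we can thus solve (\ref{stat}) for $R$ and $v^A$. These variables are eliminated by their own equations, so the reduced action (\ref{canon}) remains equivalent to (\ref{action}). From now on $U$ is a function of $(\phi,p_A,\chi^A,\partial_i\chi^A,h_{ij})$. Since (\ref{U}) is stationary in $R$ and $v^A$,
\begin{equation}\label{env}
\begin{gathered}
 \frac{\partial U}{\partial\phi}=R,\qquad \frac{\partial U}{\partial p_A}=v^A,\\
 \frac{\partial U}{\partial(\partial_i\chi^A)}=-f_L\frac{\partial L_m}{\partial(\partial_i\chi^A)} .
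\end{gathered}
\end{equation}

For the scalar field (\ref{scalar}) one has $Z=v^2$. For the fluid (\ref{fluid}) we define the three-velocity by $v^A=-\beta^i\partial_i\chi^A$. Then $n=n_0/\gamma$, where $\gamma=(1-\beta^2)^{-1/2}$ and $n_0$ does not depend on $\beta^i$. The gradient of $L_m$ with respect to $\beta^i$ is $(\rho+P)\gamma^2\beta_i$. Its Hessian has the eigenvalue $(\rho+P)\gamma^4(1-c_s^2\beta^2)$ along $\beta^i$, and $(\rho+P)\gamma^2$ in the transverse directions. Hence
\begin{equation}\label{Zfluid}
 Z=\frac{(\rho+P)\beta^2}{1-c_s^2\beta^2}.
\end{equation}
In both examples $Z$ can be varied at fixed $R$ and $L_m$. So $\Delta$ vanishes identically only if $f_{RR}=f_{RL}=0$, that is, only if $f$ is a constant multiple of $R$ plus a function of $L_m$. This is Einstein gravity with a redefined matter Lagrangian, which needs no new treatment.

It remains to check that the constraints are preserved in time. Let $H[N]=\int d^3x\,N\mathcal H$. No spatial derivatives of momenta appear in $\mathcal H$, and the derivatives of $H[M]$ with respect to $\pi^{ij}$, $\pi_\phi$ and $\pi_A$ are $2MK_{ij}$, $M\partial_\perp\phi$ and $Mv^A$. In $\{H[N],H[M]\}$ all terms proportional to $NM$ cancel. We therefore need only those parts of the remaining variations in which $N$ is differentiated:
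\begin{align}
 \frac{\delta H[N]}{\delta h_{ij}}&\simeq\sqrt h\,\big[\phi(h^{ij}D^2N-D^iD^jN)\nonumber\\
 &\qquad\quad+h^{ij}D^k\phi\,D_kN\big],\\
 \frac{\delta H[N]}{\delta\phi}&\simeq2\sqrt h\,D^2N,\\
 \frac{\delta H[N]}{\delta\chi^A}&\simeq-\sqrt h\,\frac{\partial U}{\partial(\partial_i\chi^A)}D_iN .
\end{align}
Let $\Gamma_{AB}=\partial L_m/\partial B^{AB}$, a symmetric matrix. By (\ref{BAB}), $L_A=-2\Gamma_{AB}v^B$ and $\partial L_m/\partial(\partial_i\chi^A)=2\Gamma_{AB}D^i\chi^B$. Equations (\ref{stat}) and (\ref{env}) then give
\begin{equation}\label{key}
 \frac{\partial U}{\partial p_A}\,\frac{\partial U}{\partial(\partial_i\chi^A)}=p_AD^i\chi^A .
\end{equation}
Using (\ref{momenta}) and (\ref{key}), we find that the bracket equals
\begin{multline}
 -\int d^3x\,M\big[2\pi^{ij}D_iD_jN\\
 +(\pi_\phi D^i\phi+\pi_AD^i\chi^A)D_iN\big]-(N\leftrightarrow M),
\end{multline}
and one integration by parts yields
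\begin{equation}\label{algebra}
 \{H[N],H[M]\}=\int d^3x\,(ND^iM-MD^iN)\mathcal H_i .
\end{equation}
The other brackets have their standard form, because $\mathcal H_i$ generates spatial Lie derivatives and $\mathcal H$ is a scalar density.

We have shown that \emph{wherever $f_R\Delta\neq0$, the theory (\ref{action}) with regular matter (\ref{matter}) and $f_L\neq0$ is locally equivalent to (\ref{canon}), whose four constraints are first class and obey the algebra of general relativity.} There are $7+m-4=m+3$ degrees of freedom per point, one more than with minimal coupling to Einstein gravity. Neither $f_{RR}\neq0$ nor a nonsingular Hessian of $f$ is required.


\section{Wheeler-DeWitt equation in superspace}\label{sec:wdw}

We now replace each momentum by $-i$ times the corresponding functional derivative. The constraints $\hat{\mathcal H}_i\Psi=0$ make $\Psi[h_{ij},\phi,\chi^A]$ invariant under infinitesimal spatial diffeomorphisms. The constraint (\ref{H}) gives the Wheeler-DeWitt equation
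\begin{equation}\label{WDW}
 \left[\hat{\mathcal H}_g+\sqrt h\,
 U\Big(\phi,\frac{-i}{\sqrt h}\frac{\delta}{\delta\chi},\chi,\partial_i\chi,h_{ij}\Big)\right]\Psi=0,
\end{equation}
where
\begin{equation}
\begin{split}
 \hat{\mathcal H}_g={}&-\frac{h_{ik}h_{jl}-\frac13h_{ij}h_{kl}}{\phi\sqrt h}
 \frac{\delta^2}{\delta h_{ij}\delta h_{kl}}\\
 &+\frac{h_{ij}}{3\sqrt h}\frac{\delta^2}{\delta h_{ij}\delta\phi}
 -\frac{\phi}{6\sqrt h}\frac{\delta^2}{\delta\phi^2}\\
 &-\sqrt h\,\big(\phi\,{}^{(3)}\!R-2D^2\phi\big).
\end{split}
\end{equation}
As in general relativity, this functional equation is formal until an ordering and a regularization are chosen. The classification that follows concerns its classical symbol and does not depend on these choices.

Take the scalar field (\ref{scalar}) and put $s=h^{ij}\partial_i\chi\partial_j\chi$, so that $L_m=(v^2-s)/2-V$. Consider an open box of values $(\phi,\chi,s,p)$ on which $U$ is defined as above. We claim that \emph{$U$ is a polynomial in $p$, with coefficients smooth in $(\phi,\chi,s)$, if and only if one of the equations}
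\begin{equation}\label{classes}
 \text{(I)}\ \ f_{RR}f_{LL}=f_{RL}^2,\qquad \text{(II)}\ \ f_{RR}=0
\end{equation}
\emph{holds throughout the corresponding range of $(R,L_m)$.} The proof uses the constraint algebra to restrict the Hamiltonian, an idea due to Hojman, Kucha\v r and Teitelboim \cite{HKT}.

Here $U_p=v$ and $U_s=f_L/2$, and (\ref{key}) takes the form
\begin{equation}\label{factor}
 2U_pU_s=p .
\end{equation}
If $U$ is a polynomial in $p$, this is a factorization of a polynomial of degree one. One factor must be a nonzero multiple of $p$, and the other must be independent of $p$. The two possibilities are open conditions on $(\phi,\chi,s)$ and exclude each other, so the same one holds on the whole box. Note also that $(R,L_m)$ ranges over an open set at fixed $\chi$, because $(R,v,s)$ does.

In the first case $U_s=\psi/2$ and $U_p=p/\psi$, with $\psi$ independent of $p$. From $U_{ps}=U_{sp}$ we get $\psi_s=0$. Therefore $f_L=\psi(f_R,\chi)$, and the Jacobian of $(f_R,f_L)$ with respect to $(R,L_m)$ vanishes. This is (I).

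In the second case $v$ is independent of $p$ and $U_s=p/(2v)$. Now $U_{ps}=U_{sp}$ gives $(v^2-s)_s=0$, so that $L_m=\ell(f_R,\chi)$ for some function $\ell$. Differentiating with respect to $L_m$ and to $R$ gives $\ell_\phi f_{RL}=1$ and $\ell_\phi f_{RR}=0$. This is (II).

Conversely, suppose that (I) holds. Then $\Delta=f_Lf_{RR}\neq0$ and $df_L=(f_{RL}/f_{RR})\,d\phi$, so $f_L=\psi(\phi)$. The quantity $U_0=\phi R+\psi L_m-f$ satisfies $dU_0=R\,d\phi+L_m\,d\psi$, so it too depends only on $\phi$. With $v=p/\psi$ we obtain
\begin{equation}\label{UI}
 U=\frac{p^2}{2\psi(\phi)}+\psi(\phi)\Big(\frac s2+V\Big)+U_0(\phi).
\end{equation}
Suppose instead that (II) holds. Then $\Delta=-f_{RL}^2v^2\neq0$ and $d\phi=f_{RL}\,dL_m$, so $L_m=\ell(\phi)$. The quantity $U_1=\phi R-f$ satisfies $dU_1=R\,d\phi-f_L\,d\ell$ and depends only on $\phi$. Solving $L_m=\ell(\phi)$ for $v$ gives
\begin{equation}\label{UII}
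 U=\pm p\sqrt{s+2V+2\ell(\phi)}+U_1(\phi).
\end{equation}
This proves the claim. In particular, no model gives a finite order higher than two.

In family (I), which contains the exponential model $f=\Lambda\exp(R/2\Lambda+L_m/\Lambda)$ of \cite{HL}, equation (\ref{WDW}) is of Klein-Gordon type. In family (II) we may solve the constraint for $\pi_\chi$ before quantizing, and the result is a functional Schr\"odinger equation,
\begin{equation}\label{Schr}
 i\frac{\delta\Psi}{\delta\chi}
 =\pm\frac{\hat{\mathcal H}_g+\sqrt h\,U_1(\phi)}{\sqrt{s+2V(\chi)+2\ell(\phi)}}\,\Psi .
\end{equation}
For $f=R/2+(1+\sigma R)L_m$, for instance, $\ell=-U_1=(\phi-\frac12)/\sigma$. The right-hand side of (\ref{Schr}) is quadratic in the gravitational momenta, and no momentum stands under the square root. Constraints of this form are known for dust and mimetic matter \cite{BK,HP,GKMS}, where they come from a multiplier added to the action. Here the curvature plays the part of that multiplier. Thus, where its gradient is timelike, an ordinary scalar field supplies a Schr\"odinger time in every nonminimally coupled model linear in $R$.


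\section{Wheeler-DeWitt equation in minisuperspace}\label{sec:mini}

We turn to an FRW universe with curvature $k=0,\pm1$ and unit comoving volume, filled with a comoving fluid. Then $v^A=p_A=0$ and $n\propto a^{-3}$, so $L_m=-\rho$ is a function of $a$. By (\ref{Zfluid}), $\Delta$ reduces to $f_Lf_{RR}$. This explains why $f_{RR}\neq0$ is needed in \cite{Huang}: for a fluid in a model linear in $R$, the comoving slices lie on the singular set $\Delta=0$.

In the rest of the paper we take a branch on which $f_{RR}\neq0$ and on which $\phi=f_R(R,L_m(a))$ has a smooth solution $R(a,\phi)$ for all $a,\phi>0$. We use the null coordinates
\begin{equation}
 x=a^2,\qquad y=a\phi,
\end{equation}
of a kind familiar in $f(R)$ cosmology \cite{Vakili}. From (\ref{mult}) and (\ref{ADM}), the reduced Lagrangian is $-3\dot x\dot y/N-NW/3$, where
\begin{equation}\label{W}
 W(x,y)=3a^3U-18ky,\qquad U=Rf_R-f .
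\end{equation}
By (\ref{env}),
\begin{equation}\label{Wy}
 yW_y=3a^3Rf_R-18ky .
\end{equation}
The constraint is $(W-P_xP_y)/3=0$. The minisuperspace metric is constant in these coordinates, so the Laplace-Beltrami ordering gives
\begin{equation}\label{mini}
 \Psi_{xy}+W\Psi=0,\qquad x,y>0 .
\end{equation}
In terms of $u=a\sqrt\phi=x^{1/4}y^{1/2}$ and $\theta=\frac12\ln\phi$ one has
\begin{equation}
 \frac13\partial_x\partial_y=\frac{\sqrt\phi}{24u^3}\big[(u\partial_u)^2-\partial_\theta^2\big].
\end{equation}
For $k=0$, equation (\ref{mini}) is therefore exactly the equation of \cite{Huang}.

By a solution we mean a $C^1$ function with continuous $\Psi_{xy}$. All solutions are given by Picard's classical iteration \cite{CH}. Fix a point $(x_*,y_*)$ and define
\begin{equation}
 (\mathcal T\Phi)(x,y)=\int_{x_*}^x dx'\int_{y_*}^y dy'\,W\Phi .
\end{equation}
Then (\ref{mini}) is equivalent to $\Psi+\mathcal T\Psi=\zeta_1(x)+\zeta_2(y)$, with $C^1$ functions $\zeta_1,\zeta_2$. On a compact rectangle of area $\mathcal A$ containing $(x_*,y_*)$, induction gives $\|\mathcal T^j\|\leq(\mathcal A\sup|W|)^j/(j!)^2$ in the supremum norm. Hence
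\begin{equation}\label{series}
 \Psi=\sum_{j\geq0}(-\mathcal T)^j(\zeta_1+\zeta_2)
\end{equation}
is the unique solution that equals $\zeta_1+\zeta_2$ on the lines $x=x_*$ and $y=y_*$. This series gives no control at $u=0$, where $W$ is in general unbounded and need not be integrable.


\section{DeWitt boundary condition}\label{sec:dewitt}

The singular boundary $u=0$ consists of two half-axes. On $x=0$ the scale factor vanishes. On $y=0$, $x>0$ one has $f_R=0$, where the Einstein-frame metric and the constraint (\ref{Hg}) degenerate (see \cite{GV} for this surface in $f(R)$ gravity). We say that $\Psi$ satisfies \emph{DeWitt's condition} if it extends continuously to $x,y\geq0$ with $\Psi=0$ at $u=0$. In two dimensions this condition does not depend on the choice of lapse \cite{KKP}. Since $W$ is real, it is enough to consider real solutions.

Suppose that for every rectangle $(0,x_1]\times(0,y_1]$ there are a number $0<\delta<1$ and a continuous, integrable function $\kappa\geq0$ on $(0,x_1]$ such that
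\begin{equation}\label{hyp}
 W\geq-\kappa(x),\qquad yW_y+\delta W\geq-\kappa(x)
\end{equation}
on that rectangle. We shall prove that \emph{under (\ref{hyp}), the only solution of (\ref{mini}) satisfying DeWitt's condition is $\Psi=0$.} The hypothesis is one-sided, and $W$ may grow arbitrarily fast as $x\to0$. The method is to pair $\Psi$ with a second solution whose total variation in $y$ stays bounded all the way to the singularity.

Fix a rectangle and a real $\zeta\in C_c^\infty(0,y_1)$. Let $\Phi$ be the solution (\ref{series}) with $\Phi(x_1,y)=\zeta(y)$ and $\Phi(x,y_1)=0$. For $0<\epsilon<y_1$ define
\begin{equation}
 E_\epsilon(x)=\int_\epsilon^{y_1}y^\delta\Phi_y^2\,dy .
\end{equation}
For $\epsilon\leq y\leq y_1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
 \Phi^2\leq\Big(\int_\epsilon^{y_1}|\Phi_y|\,dy\Big)^2
 \leq\frac{y_1^{1-\delta}}{1-\delta}\,E_\epsilon .
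\end{equation}
By (\ref{mini}), $\partial_x(\Phi_y^2)=-W\partial_y(\Phi^2)$. Integrating by parts, and then using (\ref{hyp}) and (\ref{CS}), we find
\begin{equation}
\begin{split}
 E_\epsilon'&=\epsilon^\delta W\Phi^2\big|_{y=\epsilon}
 +\int_\epsilon^{y_1}y^{\delta-1}(yW_y+\delta W)\Phi^2dy\\
 &\geq-\kappa\Big(\epsilon^\delta+\frac{y_1^\delta-\epsilon^\delta}{\delta}\Big)
 \frac{y_1^{1-\delta}}{1-\delta}E_\epsilon\\
 &\geq-\frac{y_1\kappa}{\delta(1-\delta)}E_\epsilon .
\end{split}
\end{equation}
It follows that for $0<x\leq x_1$
\begin{equation}
 E_\epsilon(x)\leq\exp\Big[\frac{y_1\int_0^{x_1}\kappa\,dx}{\delta(1-\delta)}\Big]
 \int_0^{y_1}y^\delta\zeta'^2dy .
\end{equation}
Letting $\epsilon\to0$ in (\ref{CS}), we obtain a constant $C_\zeta$, independent of $x$, such that
\begin{equation}\label{BV}
 |\Phi|\leq\int_0^{y_1}|\Phi_y|\,dy\leq C_\zeta .
\end{equation}

We also need a bound on $\Phi_x$ in each strip $[x_0,x_1]\times(0,y_1]$ with $x_0>0$. By (\ref{hyp}), the function $y^\delta(W+\kappa/\delta)$ is nonnegative and nondecreasing in $y$. Hence $y^\delta|W|$ is bounded in the strip. Since $\delta<1$, so is
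\begin{equation}\label{Phix}
 \Phi_x(x,y)=\int_y^{y_1}W\Phi\,dy' .
\end{equation}

Now let $\Psi$ be a solution satisfying DeWitt's condition. Equation (\ref{mini}) implies $\partial_x(\Psi\Phi_y)=\partial_y(\Psi_x\Phi)$. We integrate this over $[x_0,x_1]\times[\epsilon,y_1]$, use $\Phi(x,y_1)=0$, and integrate by parts along $y=\epsilon$:
\begin{multline}
 \Big[\int_\epsilon^{y_1}\Psi\Phi_y\,dy\Big]_{x_0}^{x_1}\\
 =\Big(\int_{x_0}^{x_1}\Psi\Phi_x\,dx-\big[\Psi\Phi\big]_{x_0}^{x_1}\Big)_{y=\epsilon}.
\end{multline}
As $\epsilon\to0$ the right-hand side tends to zero, because $\Psi(x,\epsilon)\to0$ uniformly while $\Phi$ and $\Phi_x$ stay bounded. By (\ref{BV}),
\begin{equation}
 \Big|\int_0^{y_1}\Psi(x_1,y)\zeta'(y)\,dy\Big|\leq C_\zeta\sup_{y\leq y_1}|\Psi(x_0,y)| .
\end{equation}
The right-hand side tends to zero with $x_0$. As $\zeta$ is arbitrary, $\Psi(x_1,y)$ is constant for $0<y<y_1$, and the limit $y\to0$ shows that the constant is zero. The rectangle was arbitrary too, so $\Psi=0$.

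We next express (\ref{hyp}) in terms of $f$. By (\ref{W}) and (\ref{Wy}), it holds with constant $\kappa$ if $a^3U$ and $a^3(\phi R+\delta U)$ are bounded below on each rectangle. Suppose that $f$ is defined for all real $R$ and that, for the values $L_m(a)$,
\begin{equation}\label{convex}
 f_{RR}\geq c_0>0,\qquad f(0,L_m)\leq C_0
\end{equation}
with constants $c_0,C_0$. The second inequality is automatic if $f(0,L_m)=L_m$ and $\rho\geq0$. Taylor's theorem gives $f(0,L_m)\geq f-Rf_R+c_0R^2/2$, that is, $U\geq c_0R^2/2-C_0$. Completing the square in $R$, we get
\begin{equation}
 a^3(\phi R+\delta U)\geq-\frac{ay^2}{2\delta c_0}-\delta C_0a^3 .
\end{equation}
Thus \emph{in every model obeying (\ref{convex}), DeWitt's condition forces $\Psi=0$, whatever the matter coupling, the equation of state and the spatial curvature.}

The same conclusion holds whenever $Rf_R$ and $Rf_R-f$ are bounded below. For $\rho\geq0$ this covers $f=R^q+L_m$ with $q>1$ and $R>0$. It also covers the exponential model with $\Lambda>0$, where $R=2\Lambda\ln2\phi+2\rho$ and $f=2\Lambda\phi$.

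The range $\delta<1$ cannot be extended to $\delta=1$. Take $k=0$, a stiff fluid $\rho=\rho_0a^{-6}$, and $f=-2\sqrt{RL_m}$ with $R<0$. Then $R=-\rho/\phi^2$, $U=\rho/\phi$ and $W=3\rho_0/(xy)$, so (\ref{hyp}) holds with $\delta=1$ and $\kappa=0$. Put $z=(1-i\ln x)(1-i\ln y)$. For a function $F(z)$ one has $xy\,\partial_x\partial_yF=-(zF')'$, so the modified Bessel function
\begin{equation}
 \Psi=K_0\big(2\sqrt{3\rho_0z}\big)
\end{equation}
solves (\ref{mini}). Here $|\arg z|<\pi$, and $|z|\to\infty$ as $u\to0$. Hence $\Psi=O(|z|^{-1/4})$ satisfies DeWitt's condition. The decay is dispersive, as in the Bianchi I models of \cite{KKP}.

The integrability of $\kappa$ cannot be dropped either. Suppose that $W$ is $C^1$ for $x>0$, $y\geq0$. Suppose also that for every $y_1$ there are constants $x_1,b>0$ and a continuous function $\omega(x)>0$ such that
\begin{equation}\label{hyp2}
 \omega\leq-W\leq b\,\omega,\quad |W_y|\leq b\,\omega,\quad \int_0^{x_1}\!\omega\,dx=\infty
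\end{equation}
on $(0,x_1]\times[0,y_1]$. We shall prove that \emph{under (\ref{hyp2}), the solutions satisfying DeWitt's condition form an infinite-dimensional space.}

Take (\ref{series}) with $y_*=0$, $\zeta_1=0$ and any real $C^1$ function $\zeta_2$ with $\zeta_2(0)=0$. Then $\Psi(x,0)=0$, and we have to show that $\Psi\to0$ uniformly on $[0,y_1]$ as $x\to0$. With $\lambda=b+1$, set
\begin{equation}
 E=\int_0^{y_1}e^{-\lambda y}\Psi_y^2\,dy,\qquad I=\int_0^{y_1}\Psi^2dy .
\end{equation}
The same integration by parts as before gives
\begin{equation}
\begin{split}
 E'={}&-e^{-\lambda y_1}W\Psi^2\big|_{y=y_1}\\
 &+\int_0^{y_1}e^{-\lambda y}(W_y-\lambda W)\Psi^2dy
 \geq e^{-\lambda y_1}\omega I .
\end{split}
\end{equation}
Hence $E(x)\leq E(x_1)$ and $\int_0^{x_1}\omega I\,dx<\infty$. From $\Psi_x=-\int_0^yW\Psi\,dy'$ and the Cauchy-Schwarz inequality we also have $|I'|\leq2by_1\omega I$. So $I'$ is integrable, and $I$ has a limit as $x\to0$. The limit is zero, since $\omega I$ is integrable and $\omega$ is not. Finally,
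\begin{equation}
 \sup_{y\leq y_1}\Psi^2\leq2\int_0^{y_1}|\Psi\Psi_y|\,dy
 \leq2\sqrt{e^{\lambda y_1}E(x_1)\,I},
\end{equation}
which tends to zero, as required.

Together, the two results settle the quadratic models
\begin{equation}\label{quad}
 f=\tfrac12R+\alpha R^2+(1+\sigma R)L_m,\qquad\alpha\neq0,
\end{equation}
with $\rho=\rho_0a^{-3(1+w)}$ and $\rho_0>0$. Here $R=(\phi-\frac12+\sigma\rho)/(2\alpha)$ and $U=\alpha R^2+\rho$, so
\begin{equation}\label{Wquad}
 W=\frac{3a}{4\alpha}\Big(y-\frac a2+\sigma a\rho\Big)^2+3a^3\rho-18ky .
\end{equation}
If $\alpha>0$, then (\ref{convex}) holds. If $\sigma=0$, then $W-3a^3\rho$ and $W_y$ are bounded on each rectangle, and (\ref{hyp}) holds. For any $\alpha$ and $\sigma$, the sum $|W|+|W_y|$ is bounded on each rectangle by a multiple of $1+a^3\rho^2$. Since $a^3\rho^2=\rho_0^2x^{-3/2-3w}$ is integrable at $x=0$ for $w<-1/6$, (\ref{hyp}) holds in that range as well.

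The remaining case is $\alpha<0$, $\sigma\neq0$, $w\geq-1/6$. Now $\rho$, $a\rho$ and $a^3\rho^2$ all diverge as $x\to0$. Uniformly for $0\leq y\leq y_1$, equation (\ref{Wquad}) gives
\begin{equation}
 W=-\frac{3\sigma^2a^3\rho^2}{4|\alpha|}\,[1+o(1)],\qquad W_y=o(a^3\rho^2).
\end{equation}
So (\ref{hyp2}) holds for small $x_1$, with $b=3$ and $\omega=3\sigma^2a^3\rho^2/(8|\alpha|)$. Thus \emph{for every $k$, the model (\ref{quad}) has a nonzero solution satisfying DeWitt's condition if and only if}
\begin{equation}\label{iff}
 \alpha<0,\qquad\sigma\neq0,\qquad w\geq-\tfrac16 .
\end{equation}
For dust or radiation the nonminimal coupling therefore makes DeWitt's condition possible in these models. It does so only for $f_{RR}<0$, the sign associated in $f(R)$ gravity with the Dolgov-Kawasaki instability \cite{DK}.


\section{Conclusion}\label{sec:conclusion}

We have obtained the Wheeler-DeWitt equation (\ref{WDW}) of $f(R,L_m)$ gravity with no symmetry assumption and with dynamical matter. The condition $f_{RR}\neq0$ is replaced by $\Delta\neq0$, which for scalar or fluid matter fails identically only in Einstein gravity. With a scalar field, the equation is of second order in the matter when the Hessian of $f$ is singular, of first order when $f$ is linear in $R$, and nonpolynomial otherwise. The equation of \cite{Huang} is the flat FRW reduction with a comoving fluid. For that equation and its curved analogues we proved that DeWitt's condition leaves only $\Psi=0$ in all models obeying (\ref{hyp}), and we found the exact exceptions (\ref{iff}) among the quadratic models (\ref{quad}).

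The closure (\ref{algebra}) is a classical statement. It does not address the regularization of (\ref{WDW}) or the stability of the extra mode \cite{LMS}. The results on DeWitt's condition refer to the Laplace-Beltrami ordering and to the whole boundary $u=0$, and they do not exclude singularity avoidance according to other criteria \cite{KKP}. The effect of anisotropies and inhomogeneities on these results can now be studied starting from (\ref{WDW}).


\begin{thebibliography}{99}

\bibitem{fR} T.~P.~Sotiriou and V.~Faraoni, Rev.\ Mod.\ Phys.\ \textbf{82}, 451 (2010).

\bibitem{NO} S.~Nojiri and S.~D.~Odintsov, Phys.\ Lett.\ B \textbf{599}, 137 (2004).

\bibitem{BBHL} O.~Bertolami, C.~G.~B\"ohmer, T.~Harko and F.~S.~N.~Lobo, Phys.\ Rev.\ D \textbf{75}, 104016 (2007).

\bibitem{HL} T.~Harko and F.~S.~N.~Lobo, Eur.\ Phys.\ J.\ C \textbf{70}, 373 (2010).

\bibitem{PA} S.~R.~Pinto and P.~P.~Avelino, arXiv:2603.13408.

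\bibitem{LMS} O.~Lacombe, S.~Mukohyama and J.~Seitz, arXiv:2311.12925.

\bibitem{DeWitt} B.~S.~DeWitt, Phys.\ Rev.\ \textbf{160}, 1113 (1967).

\bibitem{Huang} R.-N.~Huang, arXiv:1304.5309.

\bibitem{XHL} M.-X.~Xu, T.~Harko and S.-D.~Liang, arXiv:1608.00113.

\bibitem{HHJ} S.~D.~Hazinedar, Y.~Heydarzade and S.~Jalalzadeh, arXiv:2602.10723.

\bibitem{DSSY} N.~Deruelle, M.~Sasaki, Y.~Sendouda and D.~Yamauchi, arXiv:0908.0679.

\bibitem{LGHL} D.~Liang, Y.~Gong, S.~Hou and Y.~Liu, arXiv:1701.05998.

\bibitem{GKMS} A.~Ganz, P.~Karmakar, S.~Matarrese and D.~Sorokin, arXiv:1812.02667.

\bibitem{Pal} A.~Paliathanasis, arXiv:1910.03288.

\bibitem{VR} V.~V\'azquez-B\'aez and C.~Ram\'irez, arXiv:1706.04288.

\bibitem{KKP} C.~Kiefer, N.~Kwidzinski and D.~Piontek, arXiv:1903.04391.

\bibitem{MMN} H.~Matsui, S.~Mukohyama and A.~Naruko, arXiv:2111.00665.

\bibitem{Vil02} A.~Vilenkin, arXiv:gr-qc/0204061.

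\bibitem{Vil85} A.~Vilenkin, Phys.\ Rev.\ D \textbf{32}, 2511 (1985).

\bibitem{Brown} J.~D.~Brown, Class.\ Quantum Grav.\ \textbf{10}, 1579 (1993).

\bibitem{HKT} S.~A.~Hojman, K.~Kucha\v r and C.~Teitelboim, Ann.\ Phys.\ (N.Y.) \textbf{96}, 88 (1976).

\bibitem{BK} J.~D.~Brown and K.~V.~Kucha\v r, Phys.\ Rev.\ D \textbf{51}, 5600 (1995).

\bibitem{HP} V.~Husain and T.~Paw{\l}owski, Phys.\ Rev.\ Lett.\ \textbf{108}, 141301 (2012).

\bibitem{Vakili} B.~Vakili, Phys.\ Lett.\ B \textbf{669}, 206 (2008).

\bibitem{CH} R.~Courant and D.~Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II (Interscience, New York, 1962), Chap.~V.

\bibitem{GV} D.~Glavan and D.~M.~J.~Vokrouhlick\'y, arXiv:2606.11453.

\bibitem{DK} A.~D.~Dolgov and M.~Kawasaki, Phys.\ Lett.\ B \textbf{573}, 1 (2003); V.~Faraoni, Phys.\ Rev.\ D \textbf{74}, 104017 (2006).

\end{thebibliography}

\end{document}
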